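# Dephasing at Low Temperatures in Long-Range Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the low-temperature dephasing factor of a slow particle in an ohmic environment with long-range spatial correlations, such as the Nyquist noise of a wire. The particle is guided along two interfering paths by a soft trap. Neither a semiclassical approximation nor an expansion in the coupling is used. We prove that the exact real-time dephasing factor tends to that of the Caldeira-Leggett model, with a friction that vanishes as a power of $1/\ln(1/T)$. Both the power and the prefactor are obtained. High-frequency zero point fluctuations thus produce no dephasing rate, but they cannot be omitted: they screen the thermal noise by an unbounded factor. For the marginal noise of a film we obtain the corresponding law at strong coupling.

---

The ability of zero point fluctuations (ZPF) to destroy interference has been disputed ever since a saturation of the dephasing time was reported [1] and attributed to them [2], contrary to the standard theory [3]. Cohen and Imry [4] examined the issue for a particle in an ohmic bath with spatial correlations, the DLD model of [5]. They argued that the semiclassical influence functional fails for bath frequencies above the energy of the particle, so that for thermal motion the ZPF should be dropped. They also argued that results of the Caldeira-Leggett (CL) model [6] do not carry over to a generic environment. Their cutoff is derived to second order in the coupling, and for short-range noise.

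Later formulations, which include the Pauli principle or a confined geometry, are also perturbative [7]. That ZPF can renormalize an inelastic cross section was noticed for short-range scattering in [8]. Beyond perturbation theory there are scaling, variational and Monte Carlo studies of a particle in equilibrium on a ring [9,10], and rigorous variance bounds for related path measures and interfaces [11]. We know of no controlled real-time calculation for long-range noise, where the golden rule integral has an infrared divergence.

Here we answer three questions about such noise: **(1)** Does the absence of a ZPF dephasing rate survive at arbitrary coupling; **(2)** Is the thermal dephasing given correctly by dropping the ZPF; **(3)** Does the CL model apply. The derivation has four stages: **(a)** We represent the imaginary-time path integral by a random resistor network and obtain rough bounds; **(b)** We show that on a single time scale the network acts as a CL bath with a random friction; **(c)** We derive two opposite inequalities, which force this friction to take a definite value; **(d)** We continue the result to real time.

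A particle of mass $m$ moves in $d\ge1$ dimensions and is coupled linearly to a bath of oscillators. The symmetrized correlator of the fluctuating potential is $\phi(t)w(\mathbf r)$. We take the model of [4] with smooth cutoffs at the length $\ell$ and the time $\tau_c$. In units $\hbar=k_B=\ell=\tau_c=1$,

$$\phi(\omega)=\eta\,\omega\coth(\beta\omega/2)\,e^{-|\omega|},\qquad \tilde w(\mathbf k)\propto|\mathbf k|^{\sigma-d}e^{-k^2/2},\tag{1}$$

where $\beta=1/T$ and $w''(0)=-1$. The long-range regime is $-2<\sigma\le0$. Nyquist noise has $\sigma=-1$ in a wire and $\sigma=0$ in a film. Although $w(0)$ diverges, $V(\mathbf r)=w(0)-w(\mathbf r)$ is finite, and for $\sigma<0$ it grows as $r^{|\sigma|}$.

The paths are selected by a harmonic trap with a movable center $\mathbf r$:

$$H(\mathbf r)=\frac{\mathbf p^2}{2m}+\frac\kappa2(\mathbf x-\mathbf r)^2+\sum_\alpha\left[\omega_\alpha a_\alpha^\dagger a_\alpha+c_\alpha\left(e^{i\mathbf k_\alpha\cdot\mathbf x}a_\alpha+\text{h.c.}\right)\right].\tag{2}$$

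As usual, traces are computed with finitely many modes, and the continuum limit (1) precedes all other limits. Our operator inequalities are uniform in the number of modes.

The system starts in the equilibrium state of $H(0)$. A two-valued internal label decides whether the trap follows $\mathbf r_a(t)$ or $\mathbf r_b(t)$. If $U_a$ and $U_b$ are the two evolution operators, the interference term is multiplied by the exact *dephasing factor*

$$\mathcal I=\mathcal Z^{-1}\,\mathrm{Tr}\big[U_b^\dagger U_a\,e^{-\beta H(0)}\big],\qquad \mathcal Z=\mathrm{Tr}\,e^{-\beta H(0)}.\tag{3}$$

Let $t_0$ be the time scale of the motion, and put $p=1+\sigma/2$, so that $0<p\le1$. For $1\le\tau\le t_0$ define a squared length $b(\tau)$ and a running friction $\eta_\tau$ by

$$\frac{db}{d\ln\tau}=\frac{2}{\pi\eta_\tau},\qquad\eta_\tau=\eta\,b(\tau)^{-p},\qquad b(1)=1.\tag{4}$$

Both are kept constant outside this interval. Their values at $t_0$ are denoted by $b_*$ and $\eta_*$. With units restored,

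$$\eta_*=\eta\left[1+\frac{|\sigma|\hbar}{\pi\eta\ell^2}\ln\frac{t_0}{\tau_c}\right]^{-(2+\sigma)/|\sigma|}\ \ (\sigma<0),\qquad \eta_*=\eta\left(\frac{\tau_c}{t_0}\right)^{2\hbar/\pi\eta\ell^2}\ \ (\sigma=0).\tag{5}$$

The flow (4) is what a self-consistent harmonic approximation suggests, and it has the form of Guinea's one-loop flow for a ring [9]. We shall prove that it is asymptotically exact and that it determines (3).

We let $t_0\to\infty$ in either of two regimes. In **regime I**, $-2<\sigma<0$, and $\eta,m>0$ are fixed and arbitrary. In **regime II**, $\sigma=0$, the mass is fixed, and $\eta\to\infty$ with $(\ln t_0)/\eta$ fixed. The temperature obeys either $\beta=t_0$ or $\beta/t_0\to\infty$. The trap is scaled as

$$\kappa=\lambda\,\eta_*/t_0,\qquad \mathbf r_{a,b}(t)=\eta_*^{-1/2}\,\tilde{\mathbf r}_{a,b}(t/t_0).\tag{6}$$

Here $\lambda>0$ is arbitrary, and $\tilde{\mathbf r}_{a,b}$ are arbitrary fixed step functions of bounded support. Each step supplies an energy of order $1/t_0$, so the case $\beta=t_0$ is thermal motion.

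**Theorem.** *In both regimes $\mathcal I$ converges to the dephasing factor of the overdamped CL model with friction $\eta_*$, which is written out in (33) below. In particular,*

$$-\ln|\mathcal I|=\frac{\eta_*}{2}\int\frac{d\omega}{2\pi}\,\omega\coth\frac{\beta\omega}{2}\;|\boldsymbol\Delta(\omega)|^2+o(1),\tag{7}$$

*where the separation $\boldsymbol\Delta(t)$ of the two paths starts from zero and obeys $\eta_*\dot{\boldsymbol\Delta}=-\kappa(\boldsymbol\Delta-\mathbf r_a+\mathbf r_b)$.*

To see what this means, hold the paths a distance $\Delta$ apart for a time $t$ that is a large multiple of $t_0$. Then (7) gives

$$-\ln|\mathcal I|\simeq\eta_*T\Delta^2\,t\quad(\beta=t_0),\qquad -\ln|\mathcal I|\simeq\frac{\eta_*\Delta^2}{\pi}\ln\frac{\lambda t}{t_0}\quad(\beta/t_0\to\infty).\tag{8}$$

There is no dephasing rate at zero temperature. No frequency cutoff has been imposed on the motion, and frequencies far above $1/t_0$ drop out of (7) by themselves. This establishes the main conclusion of [4], in the present setting, at any coupling.

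The ZPF do change the thermal rate. Dropping them from the semiclassical functional of these two paths gives the rate $2\eta TV(\Delta)$. In regime I this exceeds the exact rate by a factor of order $[\ln(1/T)]^{1+\sigma/2}$. It would predict complete dephasing in a limit where the true contrast stays finite. The reason is that the ZPF smear the particle over a distance $\sqrt{b_*}$, which takes over the role of $\ell$. Since $\Delta^2/b_*\to0$, the CL model applies even though $\Delta\gg\ell$.

We begin the proof with stage **(a)**. Integrating out the bath in the equilibrium state of $H(0)$ leaves the weight $e^{-S}$ on $\beta$-periodic paths, where

$$S=\frac12\int(m\dot{\mathbf x}^2+\kappa\mathbf x^2)\,dt+\int d\mu\,V(\nabla\mathbf x),\qquad d\mu=\frac{\eta}{2\pi}\sum_{n\in\mathbb Z}\frac{dt\,dt'}{(1+|t-t'+n\beta|)^2}.\tag{9}$$

For a pair of times $e=(t,t')$ we write $\nabla h=\nabla_eh=h(t)-h(t')$. Distances between times are measured on the circle. We write $(f,g)=\int fg\,dt$, use $\mathbb E$ for averages, and put $\|X\|_q=(\mathbb E|X|^q)^{1/q}$. The positive constants $c,C$ are uniform in the limit under consideration.

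If $\mathbf X$ is a centered Gaussian vector with variance $R$ per component, then (1) gives

$$\gamma(R)\equiv\mathbb E\,\partial_1^2V(\mathbf X)=(1+R)^{-p},\qquad v(R)\equiv\mathbb E\,V(\mathbf X)=\frac d2\int_0^R\gamma(R')\,dR'.\tag{10}$$

Moreover $\tilde w$ is proportional to $\int_1^\infty(y-1)^{(d-\sigma)/2-1}e^{-yk^2/2}dy$. Hence there is a positive measure $\nu$ on $0<u\le1$ such that

$$V(\mathbf r)=\int\nu(du)\,(1-e^{-ur^2/2}),\qquad\gamma=\gamma_1,\qquad\gamma_j(R)\equiv\int\frac{u\,\nu(du)}{(1+uR)^{d/2+j}}.\tag{11}$$

Note that $\gamma_2=\gamma+R\gamma'/(1+d/2)\ge\gamma/3$, and that $\gamma_3\ge\gamma_2^2/\gamma_1\ge\gamma/9$.

We now use the Gaussian mixture device that is known for polarons and interfaces [12]. By (11), $\exp(-\int d\mu\,V)$ is the average of $\exp(-\frac12\sum u|\nabla_e\mathbf x|^2)$ over a Poisson set $\xi$ of bonds $(e,u)$ with intensity $d\mu\,\nu(du)$. The sum converges because $\int u\,\nu(du)=1$. This defines a joint distribution of $\mathbf x$ and $\xi$. Given $\xi$, the components of the path are independent Gaussians with covariance $G=Q^{-1}$, where

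$$Q(h,g)=\int(m\dot h\dot g+\kappa hg)\,dt+\sum_{(e,u)\in\xi}u\,\nabla_eh\,\nabla_eg.\tag{12}$$

Put $f_e=\delta_t-\delta_{t'}$. The conditional variance of a component of $\nabla_e\mathbf x$ is the *resistance* $R_e=(f_e,Gf_e)$. We write $R(\tau)$ for the pair $(\tau,0)$. It obeys $R(\tau)\le\tau/m$.

Adding one bond multiplies the Gaussian partition function by $(1+uR_e)^{-d/2}$. It changes $g=Gf$ into

$$g^{+e}=g-\frac{u\,\nabla_eg}{1+uR_e}\,Gf_e,\qquad\text{so that}\qquad\nabla_eg^{+e}=\frac{\nabla_eg}{1+uR_e}.\tag{13}$$

Mecke's formula [13] states that the mean of a sum over Poisson points is the integral, against the intensity, of the mean with one point inserted. For our reweighted distribution it reads

$$\mathbb E\sum_{(e,u)\in\xi}F(e,u,\xi)=\mathbb E\int d\mu\,\nu(du)\,(1+uR_e)^{-d/2}F(e,u,\xi^{+e}).\tag{14}$$

This leads to the effective quadratic form

$$A(h,g)=\int(m\dot h\dot g+\kappa hg)\,dt+\int d\mu\,\gamma(R_e)\,\nabla h\,\nabla g.\tag{15}$$

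Let $h$ and $f$ be nonrandom, and let $g=Gf$. Multiply the identity $Q(h,g)=(h,f)$ by a bounded function $\theta(\xi)$ and apply (13) and (14). The result is

$$\big|\mathbb E\,\theta\,[A(h,g)-(h,f)]\big|\le\mathbb E\int d\mu\,\gamma(R_e)\,|\nabla h\,\nabla g|\,\sup_u|\theta^{+e}-\theta|.\tag{16}$$

This use of rank-one updates follows the derivation of the Marchenko-Pastur equation [14]. Next let $z=(f,g)=Q(g,g)$. Since $(\nabla_eg)^2\le zR_e$, we have $z^{+e}\ge z/(1+uR_e)$. Applying (14) to $z^{n-1}Q(g,g)$ and using the bounds on $\gamma_2$ and $\gamma_3$ gives

$$\mathbb E\big[z^{n-1}A(g,g)\big]\le3^n\,\mathbb E z^n,\qquad n=1,2.\tag{17}$$

We shall follow three averages: $B(\tau)=\mathbb ER(\tau)$, $W(\tau)=\mathbb Ev(R(\tau))$ and $\Gamma(\tau)=\mathbb E\gamma(R(\tau))$. They are built from the imaginary-time autocorrelators of $\mathbf x$ and $e^{i\mathbf k\cdot\mathbf x}$. By the spectral representation, these correlators are positive combinations of the functions $\cosh[\Omega(\beta/2-\tau)]$. Hence on $[0,\beta/2]$ the functions $B$ and $W$ increase, while $\Gamma$ decreases. In terms of Matsubara frequencies,

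$$B(\tau)=\frac2\beta\sum_{\omega\ne0}(1-\cos\omega\tau)D(\omega),\qquad W(\tau)=\frac1\beta\sum_{\omega\ne0}(1-\cos\omega\tau)\hat W(\omega),$$

where $\hat W\ge0$, and $D\ge0$ decreases with $|\omega|$.

The first rough bound says that $R$ is not much larger than $b$. Let $B_2(\tau)=\max_{t\le\tau}\|R(t)\|_2$. Let $A_0$ be the nonrandom form obtained from (15) by replacing $R_e$ with $B_2(|t-t'|)$, and let $g_0=A_0^{-1}f$. By the Schwarz inequality,

$$z=A_0(g_0,g)\le[A(g,g)\,Y_0]^{1/2}.$$

Here $Y_0$ is $A_0(g_0,g_0)$ with the extra factor $\gamma(B_2)/\gamma(R_e)$ under the pair integral. That factor has $L^2$ norm at most one, so $\|Y_0\|_2\le(f,A_0^{-1}f)$. Now $\mathbb Ez^2\le(\mathbb E\,zA(g,g))^{1/2}(\mathbb E\,zY_0)^{1/2}$, and (17) yields $\|z\|_2\le9(f,A_0^{-1}f)$.

Keep in $A_0$ only the pairs at distance below $\tau_\omega=\max(1,1/|\omega|)$. Its Fourier multiplier is then seen to be at least $m\omega^2+\kappa+c\eta\min(|\omega|,1)\gamma(B_2(\tau_\omega))$. Taking $f=f_e$, and separating the frequencies above $1$ and below $1/t_0$, we get

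$$B_2(\tau)\le\frac{C}{\sqrt\eta}+\frac C{\eta_*}\min\Big(1,\frac{\tau^2}{t_0^2}\Big)+\frac C{\eta\beta}\sum_{1/t_0\le|\omega|\le1}\min(1,\omega^2\tau^2)\frac{[1+B_2(\tau_\omega)]^p}{|\omega|}.\tag{18}$$

From now on $\bar\tau=\min(\tau,t_0)$. In regime I we have $1+\ln\bar\tau\le Cb(\tau)^{1-p}$. Thus $M=\max(1+B_2)/b$ obeys $M\le C+CM^p$, and it is bounded. In regime II put $M=\max_{\tau\ge1}(1+B_2)\bar\tau^{-C'/\eta}$ with a large constant $C'$. Then (18) gives $M\le C+M/2$, while $t_0^{C'/\eta}$ stays fixed. In both regimes, therefore,

$$\|1+R(\tau)\|_2\le Cb(\tau),\qquad\|(f,Gf)\|_2\le\frac C\beta\sum_\omega\frac{|\hat f(\omega)|^2}{m\omega^2+\kappa+\eta_{\tau_\omega}\min(|\omega|,1)}.\tag{19}$$

The second rough bound says that $R$ is rarely much smaller than $b$:

$$\mathrm{Prob}\,[\,1+R(\tau)\le y\,b(\tau)\,]\le Cy,\qquad c\le b(\tau)^p\,\Gamma(\tau)\le C.\tag{20}$$

The lower bound on $\Gamma$ follows from (19) by convexity. The other two statements are trivial when $b(\tau)$ is bounded, so only regime I with large $\tau$ needs an argument.

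We use a Mermin-Wagner deformation [15]. Let $h_1$ equal one for $|t|\le\bar\tau^{1/4}$, vanish for $|t|\ge\bar\tau^{1/2}$, and be linear in $\ln|t|$ in between. Let $h_2$ be its translate by $\tau$. Denote by $\delta_i$ the derivative with respect to shifting the first component of the path by $h_i$. Two integrations by parts give

$$k^2\,\mathbb Ee^{-k^2R(\tau)/2}=\mathbb E\big[(\delta_1S\,\delta_2S-\delta_1\delta_2S)\,e^{ik(x_1(\tau)-x_1(0))}\big]\le\mathbb EA(h_1,h_1)+\frac C{\bar\tau}\equiv J.\tag{21}$$

We used $\mathbb E(\delta_iS)^2=\mathbb E\,\delta_i^2S=\mathbb EA(h_i,h_i)$, the bound $|\partial_1^2V|\le1$, and the separation of the two supports. Taking $k^2=1/r$ shows that $\mathrm{Prob}[R\le r]\le2rJ$. Since $p<1$, this implies $\Gamma(\tau)\le CJ^p$.

In $\mathbb EA(h_1,h_1)$, the mass, the trap and the pairs at distance below $\bar\tau^{1/8}$ together contribute $O(\bar\tau^{-1/8})$. For the remaining pairs we use the monotonicity of $\Gamma$ and the standard estimate $\int d\mu(\nabla h_1)^2\le C/\ln\bar\tau$. With $N=\max b^p\Gamma$, this gives $J\le C(1+N)/b(\tau)$. Hence $N\le C(1+N)^p$. So $N$ is bounded, and (20) follows.

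In stage **(b)** we look at a single time scale $s\to\infty$, with either $s/t_0\to0$ or $s=t_0$. We measure time in units of $s$, divide $A$ by $\eta_s$, and multiply $G$ by $\eta_s$. The resistances are left unscaled. Then

$$A(h,g)=m_s(\dot h,\dot g)+\lambda_s(h,g)+\int d\mu_s\,\rho\,\nabla h\,\nabla g,\qquad\rho(t,t')=\Big[\frac{b(s)}{1+R_e}\Big]^p.\tag{22}$$

Here $m_s=m/(s\eta_s)\to0$. The coefficient $\lambda_s=\kappa s/\eta_s$ tends to zero if $s/t_0\to0$, and equals $\lambda$ if $s=t_0$. The measure $d\mu_s$ is the periodization of $dt\,dt'/[2\pi(|t-t'|+1/s)^2]$. Define the operator $\Lambda$ by $(\Lambda h,g)=\int d\mu_s\nabla h\nabla g$. Its Fourier multiplier increases to $|\omega|$ as $s\to\infty$. The small parameter of the problem is $1/[\eta_sb(s)]$, which tends to zero in both regimes.

Fix a source $f$ of bounded support, and put $g=Gf$. For $s=t_0$ it is a step function. For $s/t_0\to0$ it is smooth, with $\int f=0$. For any source $f'$ of zero mean, (19) gives

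$$\|(f',Gf')\|_2\le C\,\frac s\beta\sum_{\omega\ne0}|\hat f'(\omega)|^2\,(1+|\omega|^{-3/2}).\tag{23}$$

Also $G\le1/\lambda_s$. In either case $\|(f,g)\|_2\le C$, and (17) gives $\mathbb EA(g,g)\le C$.

Call the sequence of scales *flat* if $b(s)^p[\Gamma(sy)-\Gamma(sy')]\to0$ for all fixed nonzero distances $y,y'$. Let $a=\int_0^1\!\int_0^1\rho\,dt\,dt'$. We claim that on flat scales, for each smooth $h$ of bounded support,

$$Y\equiv a\,(\Lambda h,g)+\lambda_s(h,g)-(h,f)\ \longrightarrow\ 0\quad\text{in probability}.\tag{24}$$

This is the equation for the propagator of a CL bath with the random friction $a\eta_s$.

To prove the claim we first collect some estimates. For a pair at distance $y$, (19) and (20) give $\|\rho\|_q+\|1/\rho\|_2\le C(y^{1/4}+y^{-1/4})$ with some $1<q<2$. In regime I any $q<1/p$ in this range will do, and in regime II $\rho$ is bounded. Combining this with $\mathbb EA(g,g)\le C$ by the Schwarz inequality, we obtain three facts.

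(i) On a bounded square of pairs, $\rho$, $\rho|\nabla g|$ and $|\nabla g|$ are uniformly integrable. Here and below, the underlying measure is probability times Lebesgue measure.

(ii) The pairs at distance below $\delta$ or above $1/\delta$ contribute to $\mathbb E\int d\mu_s(1+\rho)|\nabla h\nabla g|$ an amount that vanishes uniformly as $\delta\to0$.

(iii) On a bounded interval, the mean $L^1$ distance between $g$ and its averages over cells of length $\delta>1/s$ is at most $C\delta^{-1}[\int_0^\delta\delta^2y^{-1/4}dy]^{1/2}\le C\delta^{3/8}$.

Next we show that $\rho$ may be replaced by $a$. The quantity $\gamma(R_e)$ is the conditional average of $d^{-1}\!\int k^2\tilde w\,e^{i\mathbf k\cdot\nabla\mathbf x}\,d\mathbf k/(2\pi)^d$. Therefore, for each $\xi$, the kernel $\rho(t,t')$ is a scalar product $\langle\psi_t,\psi_{t'}\rangle$ in a Hilbert space. Let $\psi_I$ be the average of $\psi_t$ over an interval $I$. Flatness and dominated convergence give $\mathbb E\|\psi_I-\psi_{I'}\|^2\to0$. Since $a=\|\psi_{[0,1]}\|^2$, the average of $\rho-a$ over any fixed rectangle tends to zero in $L^1$.

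Let $\chi(t,t')$ be a bounded kernel on a bounded square, or a boundedly convergent sequence of such kernels. Then

$$\iint\chi\,(\rho-a)\,\nabla g\;dt\,dt'\ \longrightarrow\ 0\quad\text{in probability}.\tag{25}$$

Indeed, subtract from $g$ its mean over the side of the square, so that $\mathbb E\int|g|\le C$. Truncating $g$ at $\pm M$ causes an error that is small for large $M$, by (i). After this truncation $\chi\nabla g$ is bounded. By (iii) it is close in $L^1$ to a bounded function that is constant on $\delta\times\delta$ cells. The error of this second replacement is small because $\rho$ and $a$ are uniformly integrable. What remains is a finite sum of rectangle averages of $\rho-a$ with bounded coefficients, which proves (25).

Put $Z=A(h,g)-(h,f)$. Its mass term is $O(m_s^{1/2})$ in $L^2$, and its trap term is bounded in $L^2$. By (i) and (ii), $Z$ is uniformly integrable. By (ii) and (25), $Z-Y\to0$ in probability.

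We now apply (16) with $\theta=\tanh Y_M$. Here $Y_M$ is $Y$ with $\rho$ replaced by $\min(\rho,M)$ in the definition of $a$. We must check that one added bond $e$, in a bounded square, hardly changes $Y_M$. Note that $u/(1+uR_e)\le1/(1+R_e)$, and that $(1+R_e)/b(s)$ and its inverse are bounded in measure.

Consider first $(f',g)$ with $f'=\Lambda h$ or $f'=\lambda_sh$. By (13) it changes by at most

$$\frac{|\nabla_eg|\,|\nabla_eGf'|}{\eta_s(1+R_e)}.$$

Since $\mathbb E(f',Gf')\le C$, fact (i) also applies to $Gf'$. So this change is $O(1/[\eta_sb(s)])$ in measure.

Consider next another resistance $R_{e'}$. In terms of the unscaled $G$, it changes by at most $(\nabla_{e'}Gf_e)^2/(1+R_e)$. Inequality (17) with the source $f_e$ gives

$$\eta_s\,\mathbb E\int d\mu_s(e')\,\rho(e')\,(\nabla_{e'}Gf_e)^2\le3\,\mathbb ER_e\le Cb(s).$$

Hence the relative change of $1+R_{e'}$ is also $O(1/[\eta_sb(s)])$ in measure.

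It follows that $\sup_u|\theta^{+e}-\theta|\to0$ in measure for fixed $M$, and therefore also if $M\to\infty$ slowly enough. With this choice $Y_M-Y\to0$ in probability. By (i) and (ii) the right side of (16) tends to zero. Thus $\mathbb E\,Z\tanh Y_M\to0$, and uniform integrability gives $\mathbb E\,Z\tanh Z\to0$. So $Z\to0$ in probability, which proves (24).

For $s/t_0\to0$ the trap term in (24) disappears, because $\lambda_s(g,g)\le(f,g)$. The function $h_*=|\omega|^{-1}f$ belongs to the Sobolev space $H^1(\mathbb R)$, so it can be approximated there by admissible functions $h$. By (23), $\limsup\mathbb E|(f-\Lambda h,g)|\le C\|h-h_*\|_{H^1}$. Consequently, on flat scales,

$$a\,(f,g)\ \longrightarrow\ c_f\equiv\frac1\pi\int_0^\infty|\hat f(\omega)|^2\frac{d\omega}\omega\quad\text{in probability}.\tag{26}$$

In stage **(c)** we add up the scales $t_0^\epsilon\le s\le t_0^{1-\epsilon}$. Almost all of them are flat. To see this, put $L=\ln t_0$. The nonnegative function $\ln[\Gamma(s/L)/\Gamma(sL)]$ has integral at most $C_\epsilon\ln L$ with respect to $ds/s$, by telescoping and (20). It is therefore below $L^{-1/2}$ outside a set of logarithmic measure $o(L)$. Every sequence of the remaining scales is flat, so (25) and (26) hold uniformly on them. We fix a smooth real $f\ne0$ of zero mean and bounded support. In the original units it is $f_s(t)=f(t/s)/s$.

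The first inequality bounds $B$ from above. By Jensen's inequality and monotonicity, $\mathbb E(1/a)\le[(1+B(s))/b(s)]^p$. Since $(f,g)$ is bounded in $L^2$, (26) gives, in the original units,

$$\mathbb E(f_s,Gf_s)\le\frac{c_f}\eta\,[1+B(s)]^p+o(1/\eta_s).$$

On all other scales $1\le s\le t_0$ the left side is at most $C/\eta_*$, by (19). Moreover, uniformly for $1\le\tau\le\beta/2$,

$$B(\tau)=\frac2\beta\sum_{|\omega|>1/\bar\tau}D(\omega)+o(b_*)=\frac2{\pi c_f}\int_1^{\bar\tau}\frac{ds}s\,\mathbb E(f_s,Gf_s)+o(b_*).$$

In the first equality the cosine is removed by summation by parts, since $D$ is monotone. The second uses $\mathbb E(f_s,Gf_s)=\beta^{-1}\sum|\hat f(s\omega)|^2D(\omega)$. By (19) all the errors are $O(\eta^{-1/2}+1/\eta_*)$, which is $o(b_*)$.

Because $L/\eta_*\le Cb_*$, the excluded scales contribute at most $(C\epsilon+o(1))b_*$. As $\epsilon$ is arbitrary,

$$1+B(\tau)\le1+o(b_*)+\frac2{\pi\eta}\int_1^{\bar\tau}[1+B(s)]^p\,\frac{ds}s.$$

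Up to the small error, this is the integrated flow (4) as an inequality. Integrating it gives

$$1+B(\tau)\le(1+o(1))\,b_*\qquad\text{for all }\tau.\tag{27}$$

The second inequality bounds $W$ from below. In the rescaled time put $\mathbf X=\int f\mathbf x\,dt$, and consider the two functions

$$\Phi_1(\mathbf k)=\int f(t)\,e^{i\mathbf k\cdot\mathbf x(t)}dt,\qquad\Phi_2(\mathbf k)=i\,\mathbf k\!\cdot\!\mathbf X\int_0^1e^{i\mathbf k\cdot\mathbf x(t)}dt.$$

We use the scalar product with weight $\tilde w\,d\mathbf k/(2\pi)^d$, and the inequality $\|\Phi_1\|^2\ge2\,\mathrm{Re}\langle\Phi_2,\Phi_1\rangle-\|\Phi_2\|^2$. Average it over the Gaussian path at fixed $\xi$. In the last term, with the unscaled $G$, the average of $(\mathbf k\cdot\mathbf X)^2e^{i\mathbf k\cdot\nabla\mathbf x}$ is $[k^2(f,g)-k^4(\nabla g)^2]e^{-k^2R_e/2}$, and the $k^4$ term may be dropped. In the scaled notation we obtain

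$$-\iint f(t)f(t')\,v(R_e)\,dt\,dt'\ \ge\ \frac d\eta\left[2\int dt\,f(t)\int_0^1dt'\,\rho\,\nabla g-a\,(f,g)\right].\tag{28}$$

By (25) and (26) the bracket tends to $c_f$ in probability. The left side is nonnegative. Averaging it therefore gives, on flat scales,

$$\frac1\beta\sum_{\omega\ne0}|\hat f(s\omega)|^2\,\hat W(\omega)\ge\frac d\eta\,(c_f-o(1)).$$

Integrate this with respect to $ds/s$, and let $ct_0\le\tau\le\beta/2$. Since $t_0^{1-\epsilon}/\tau\to0$, we have uniformly in $\omega$

$$\int_0^{t_0^{1-\epsilon}}|\hat f(s\omega)|^2\frac{ds}s\le(\pi c_f+o(1))\Big(1-\frac{\sin\omega\tau}{\omega\tau}\Big).$$

Summing the last factor against $\hat W/\beta$ gives $\tau^{-1}\int_0^\tau W$, which is at most $W(\tau)$. Letting $\epsilon\to0$, we conclude that

$$W(\tau)\ge(1-o(1))\,\frac d{\pi\eta}\ln t_0=(1-o(1))\,v(b_*-1).\tag{29}$$

The last equality follows from (4) and (10).

The bounds (27) and (29) leave no room for fluctuations, because $v$ is strictly concave. Explicitly, put $y=(1+R(\tau))/b_*$ and $F(y)=\int_1^yx^{-p}dx$. Then (27) reads $\mathbb Ey\le1+o(1)$. Since $v(b_*-1)\le Cb_*^{1-p}$, (29) reads $\mathbb EF(y)\ge-o(1)$. The convex function $y-1-F(y)$ is nonnegative and vanishes only at $y=1$, and its mean tends to zero. Hence

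$$\frac{1+R(\tau)}{b_*}\ \longrightarrow\ 1\quad\text{in probability},\qquad ct_0\le\tau\le\beta/2.\tag{30}$$

It follows that the scale $s=t_0$ is itself flat, with $a\to1$. We apply (24) on this scale, with $h$ close in $H^1$ to $(|\omega|+\lambda)^{-1}f$. The approximation error is controlled by $G\le1/\lambda$. Thus, for every step function $f$, the scaled covariance obeys

$$(f,Gf)\ \longrightarrow\ \big(f,(|\omega|+\lambda)^{-1}f\big)\quad\text{in probability}.\tag{31}$$

We come to stage **(d)**, the passage to real time. For trap positions $\mathbf r_1,\dots,\mathbf r_n$, scaled as in (6), write $H_j=H(\mathbf r_j)$ and $H_0=H(0)$. Measure times in units of $t_0$ and energies in units of $1/t_0$, and define

$$\mathcal I(z_1,\dots,z_n)=\mathcal Z^{-1}\,\mathrm{Tr}\big[e^{-z_nH_n}\cdots e^{-z_1H_1}\,e^{-(\beta-\sum z_j)H_0}\big].\tag{32}$$

The dephasing factor (3) is such a function at purely imaginary $z_j$, with the steps of path $a$ followed by those of path $b$ in reverse. The function (32) is analytic in the tube $\mathrm{Re}\,z_j>0$, $\sum\mathrm{Re}\,z_j<\beta$. By translation invariance, all the $H_j$ are unitarily equivalent to $H_0$. Hölder's inequality for traces therefore gives $|\mathcal I|\le1$ throughout the tube.

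For real positive $z_j$, let $\tilde{\mathbf r}(t)$ be the step function that takes the successive values $\tilde{\mathbf r}_j$ for durations $z_j$ and vanishes elsewhere. The Gaussian average at fixed $\xi$ gives

$$\mathcal I=\mathbb E\exp\big[-\tfrac12\big(\tilde{\mathbf r},(\lambda-\lambda^2G)\,\tilde{\mathbf r}\big)\big].$$

The exponential is at most one. By (31) we may therefore replace $\lambda-\lambda^2G$ in the limit by $\lambda|\omega|/(\lambda+|\omega|)$, which is the kernel of the overdamped CL model. Let $\mathbf q_j$ be the jump of $\tilde{\mathbf r}$ at the time $\zeta_j=z_1+\dots+z_j$, for $0\le j\le n$. Let $\tilde\beta=1$ or $\infty$ be the limiting inverse temperature. Evaluating the frequency sum, we get

$$\mathcal I\to\exp\Big[\sum_{j<k}\mathbf q_j\!\cdot\!\mathbf q_k\,\Upsilon(\zeta_k-\zeta_j)\Big],\qquad\Upsilon(\zeta)=\int_0^\infty\!\frac{\lambda^2\,d\omega}{\pi\omega(\lambda^2+\omega^2)}\,\frac{\cosh\frac{\tilde\beta\omega}2-\cosh\omega(\frac{\tilde\beta}2-\zeta)}{\sinh\frac{\tilde\beta\omega}2}.\tag{33}$$

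For $\tilde\beta=\infty$ the last ratio is $1-e^{-\omega\zeta}$. By Vitali's theorem, (33) holds everywhere inside the tube. Its right side is continuous up to the boundary.

Real times lie on the boundary, and they need one more argument. Consider the operators

$$\Psi_n(z)=\mathcal Z^{-1/2}\,e^{-z_nH_n}\cdots e^{-z_1H_1}\,e^{-(\beta/2-\sum z_j)H_0}$$

with the Hilbert-Schmidt scalar product. We have $\mathcal I=\langle\Psi_0,\Psi_n\rangle$ and $\|\Psi_0\|=1$. We claim that for real $t=(t_1,\dots,t_n)$ and any $\delta>0$ there is an interior point $z$, within $\delta$ of $it$, such that $\limsup\|\Psi_n(it)-\Psi_n(z)\|\le\delta$.

The proof is by induction on $n$. Let $z'$ be such a point for the first $n-1$ times, with $\delta/2$ in place of $\delta$. The map $\Psi\mapsto e^{-it_nH_n}\Psi e^{it_nH_0}$ is unitary, so

$$\|\Psi_n(it)-\Psi_n(z',it_n+\varepsilon)\|\le\|\Psi_{n-1}(it_1,\dots,it_{n-1})-\Psi_{n-1}(z')\|+\|\Psi_{n-1}(z')-\Psi_n(z',\varepsilon)\|.$$

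The square of the last norm is a combination of functions of the type (32) at interior points. Its limit is given by (33), and by continuity it tends to zero with $\varepsilon$. This proves the claim, and hence (33) at real times.

At real times the exponent in (33) has real part

$$-\frac1{2\pi}\int_0^\infty\frac{\lambda^2\,d\omega}{\omega(\lambda^2+\omega^2)}\coth\frac{\tilde\beta\omega}2\;\Big|\sum_j\mathbf q_j\,e^{i\omega\,\mathrm{Im}\,\zeta_j}\Big|^2,$$

where we used $\sum_j\mathbf q_j=0$. The sum inside is the Fourier transform of the time derivative of $\tilde{\mathbf r}_a-\tilde{\mathbf r}_b$. This is (7), and the proof of the theorem is complete.

We close with the limits of the result. It concerns one guided particle, with no static disorder and no Fermi sea. It therefore does not contradict the dephasing laws for degenerate diffusing electrons [3,7]. It is an asymptotic statement without an error rate, and in regime I the small parameter is only $1/\ln t_0$. The marginal case $\sigma=0$ has been treated at strong coupling only, and its low-temperature limit at fixed coupling is not settled here.

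**References**

[1] P. Mohanty, E. M. Q. Jariwala and R. A. Webb, Phys. Rev. Lett. **78**, 3366 (1997).

[2] D. S. Golubev and A. D. Zaikin, Phys. Rev. Lett. **81**, 1074 (1998).

[3] B. L. Altshuler, A. G. Aronov and D. E. Khmelnitskii, J. Phys. C **15**, 7367 (1982); I. L. Aleiner, B. L. Altshuler and M. E. Gershenson, Waves Random Media **9**, 201 (1999).

[4] D. Cohen and Y. Imry, Phys. Rev. B **59**, 11143 (1999), cond-mat/9807038.

[5] D. Cohen, Phys. Rev. E **55**, 1422 (1997); J. Phys. A **31**, 8199 (1998). DLD stands for diffusion, localization and dissipation.

[6] A. O. Caldeira and A. J. Leggett, Physica A **121**, 587 (1983).

[7] F. Marquardt, J. von Delft, R. A. Smith and V. Ambegaokar, Phys. Rev. B **76**, 195331 (2007); D. Cohen and B. Horovitz, J. Phys. A **40**, 12281 (2007); D. Cohen, J. von Delft, F. Marquardt and Y. Imry, Phys. Rev. B **80**, 245410 (2009).

[8] S. Bandopadhyay and D. Cohen, Phys. Rev. B **77**, 155438 (2008).

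[9] F. Guinea, Phys. Rev. B **65**, 205317 (2002), cond-mat/0112099.

[10] D. S. Golubev, C. P. Herrero and A. D. Zaikin, Europhys. Lett. **63**, 426 (2003); B. Horovitz and P. Le Doussal, Phys. Rev. B **74**, 073104 (2006); V. Kagalovsky and B. Horovitz, arXiv:0706.1362.

[11] V. Betz, T. Schmidt and M. Sellke, arXiv:2312.02709; L. Coquille, P. Dario and A. Le Ny, arXiv:2412.15782. The latter uses random conductances to study a lattice analogue of the action (9).

[12] C. Mukherjee and S. R. S. Varadhan, Commun. Pure Appl. Math. **73**, 350 (2020); M. Biskup and H. Spohn, Ann. Probab. **39**, 224 (2011).

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorem 4.1.

[14] V. A. Marchenko and L. A. Pastur, Math. USSR Sb. **1**, 457 (1967).

[15] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).
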